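\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\inte}{\int_{\mathbb{R}^2}}

\begin{document}

\title{A short proof of the blow-up theorem for two coupled\\ attractive Gross-Pitaevskii equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider minimizers of the Gross-Pitaevskii energy of a two-component condensate in $\R^2$ with attractive interactions and multi-well traps. Guo, Zeng and Zhou proved that, as the total interaction strength tends to its critical value, both components blow up at one flattest common minimum of the traps, with an explicit rate and profile, and that each has a unique maximum point. We give a short proof of their full theorem. The pointwise minimum of the two components reduces the energy estimates to scalar ones, and a one-sided resolvent comparison replaces the decay estimates.
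\end{abstract}

\section{Introduction}

The subject of this paper is the Gross-Pitaevskii system
\begin{equation}\label{sys}
\begin{cases}
-\Delta u_1+V_1(x)u_1=\mu_1u_1+b_1u_1^3+\beta u_2^2u_1\quad\text{in }\R^2,\\
-\Delta u_2+V_2(x)u_2=\mu_2u_2+b_2u_2^3+\beta u_1^2u_2\quad\text{in }\R^2.
\end{cases}
\end{equation}
It models two Bose-Einstein condensates held in traps $V_1,V_2\ge0$. The constants $b_i>0$ measure the attraction inside each species, and $\beta>0$ measures the attraction between them. The solutions of interest are the minimizers of
\begin{equation}\label{min}
\hat e(b_1,b_2,\beta):=\inf\big\{E_{b_1,b_2,\beta}(u_1,u_2):\ u_i\in\h_i,\ \|u_i\|_2=1,\ i=1,2\big\},
\end{equation}
where $\h_i=\{u\in H^1(\R^2):\inte V_iu^2dx<\infty\}$, $\|\cdot\|_q$ is the norm of $L^q(\R^2)$, and
\[
E_{b_1,b_2,\beta}(u_1,u_2)=\sum_{i=1}^2\inte\Big(|\nabla u_i|^2+V_iu_i^2-\frac{b_i}{2}u_i^4\Big)dx-\beta\inte u_1^2u_2^2\,dx.
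\]
A minimizer solves (\ref{sys}) weakly in $\h_1\times\h_2$, with Lagrange multipliers $\mu_1,\mu_2$.

For one component, the collapse of minimizers at the critical coupling was described by Guo and Seiringer \cite{GS}. Guo, Zeng and Zhou \cite{GZZ} studied existence for (\ref{min}) and, as their main result, determined how its minimizers blow up. The existence theory was recently extended in \cite{PZZZ}, and the blow-up argument of \cite{GZZ} was adapted to a fractional system in \cite{LZZ}. Nguyen \cite{N}, building on \cite{LNR}, revisited the blow-up in order to treat the many-body problem. His traps are $V_i=|x|^{p_i}$, so that there is only one well.

We recall the classical facts on the equation $-\Delta Q+Q=Q^3$ in $\R^2$. By \cite{GNN,K}, its nonzero non-negative $H^1$ solutions are the translates of one smooth radial function $Q>0$, which is strictly decreasing in $|x|$ and decays exponentially. Put $a^*=\|Q\|_2^2$. Then $\|\nabla Q\|_2^2=\frac12\|Q\|_4^4=a^*$, and the sharp Gagliardo-Nirenberg inequality \cite{W} states that
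\begin{equation}\label{GN}
D(u):=\|\nabla u\|_2^2-\frac{a^*}{2}\|u\|_4^4\ge0\quad\text{for } u\in H^1(\R^2),\ \|u\|_2=1.
\end{equation}
For $t>0$ let $Q_t(x)=tQ(tx)/\|Q\|_2$. By scaling,
\begin{equation}\label{Qt}
\|Q_t\|_2=1,\qquad\|\nabla Q_t\|_2=t,\qquad\|Q_t\|_4^4=2t^2/a^*,\qquad D(Q_t)=0,
\end{equation}
and the translates of $Q_t$ are the only nonzero non-negative $H^1$ solutions of
\begin{equation}\label{limeq}
-\Delta w+t^2w=a^*w^3\quad\text{in }\R^2.
\end{equation}

The traps are those of \cite{GZZ}. For $i=1,2$,
\begin{equation}\label{V}
V_i(x)=h_i(x)\prod_{j=1}^{n_i}|x-x_{ij}|^{p_{ij}},\qquad C<h_i<1/C,\quad h_i\in C^\alpha_{\rm loc}(\R^2),
\end{equation}
where $C>0$, $0<\alpha<1$, $p_{ij}>0$, and $x_{i1},\dots,x_{in_i}$ are distinct. We write $V=V_1+V_2$ and assume that the traps have a common zero:
\begin{equation}\label{Lam}
\Lambda:=\{x\in\R^2:\ V(x)=0\}\neq\emptyset.
\end{equation}
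At $z=x_{1j}=x_{2j'}\in\Lambda$ the function $V$ vanishes to order $\min\{p_{1j},p_{2j'}\}$. Let $p_0$ be the largest of these orders, and set
\begin{equation}\label{gam}
\gamma_z:=\lim_{x\to z}\frac{V(x)}{|x-z|^{p_0}}\in(0,\infty]\quad(z\in\Lambda),\qquad
\gamma:=\min_{z\in\Lambda}\gamma_z<\infty.
\end{equation}
The flattest common minima form the set $\mathcal Z:=\{z\in\Lambda:\gamma_z=\gamma\}$. We prove the following result, which is \cite[Theorem 1.5]{GZZ}.

\begin{thm}\label{main}
Let $0<\beta<a^*$ and assume (\ref{V}) and (\ref{Lam}). Let $0<b_{ik}\le a^*-\beta$, $i=1,2$, be such that
\[
0<\eps_k:=\Big(a^*-\frac{b_{1k}+b_{2k}+2\beta}{2}\Big)^{\frac1{p_0+2}}\to0\quad\text{as }k\to\infty,
\]
and let $(u_{1k},u_{2k})$ be a non-negative minimizer for $\hat e(b_{1k},b_{2k},\beta)$. Then there are a subsequence and a point $\bar x_0\in\mathcal Z$ such that, for $i=1,2$, each $u_{ik}$ has exactly one global maximum point $x_{ik}$,
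\begin{equation}\label{rate}
|x_{ik}-\bar x_0|/\eps_k\to0,
\end{equation}
and
\begin{equation}\label{prof}
\eps_ku_{ik}(\eps_kx+x_{ik})\to\frac{\lambda}{\|Q\|_2}Q(\lambda x)\quad\text{strongly in }H^1(\R^2),
\end{equation}
where
\begin{equation}\label{lam}
\lambda=\Big(\frac{p_0\gamma}{4}\inte|x|^{p_0}Q^2dx\Big)^{\frac1{p_0+2}}.
\end{equation}
\end{thm}

Two features separate this problem from the scalar one. The gaps $a^*-\beta-b_{ik}$ may vanish at unrelated rates, and each trap may have wells of its own that are flatter than the common ones. Hence neither component is controlled by its own energy. The proof in \cite{GZZ} starts from the scalar energy bounds of \cite{GS}, derives preliminary $L^4$ bounds, and performs a first blow-up analysis at an implicit scale, around centres given by Lions' vanishing lemma. A second blow-up analysis follows at the scale $\eps_k$. It uses De Giorgi-Nash-Moser estimates and exponential barriers to trap the maximum points.

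Three observations let us omit these steps and rescale only once, at the scale $\eps_k$ and around a fixed point of $\Lambda$.
\begin{enumerate}
\item[(a)] The energy dominates $\inte(\eps_k^{p_0+2}m^4+Vm^2)dx$, where $m=\min\{u_1,u_2\}$. This scalar expression contains only the mean gap and the total trap. It gives the scale, the location and the sharp constant.
\item[(b)] After rescaling, each multiplier is, up to sign and $o(1)$, the kinetic energy of its component. A nonzero weak limit is then automatically a strong $H^1$ limit. So we need no a priori lower bound on the energy or on the $L^4$ norms, although such bounds are used even for one component in \cite[Lemmas 3 and 4]{GS}.
\item[(c)] Since $V_i\ge0$, the rescaled components lie below functions that converge in $H^2(\R^2)$, hence uniformly. This confines the maximum points.
\end{enumerate}

The other ingredients are borrowed. The plan of rescaling around a well found by Chebyshev's inequality, identifying the limit through (\ref{limeq}), and matching Fatou's lemma with a trial function is that of \cite{GS}. Completing the square in the coupling term comes from \cite{GZZ}. Observation (c) is a standard subsolution argument, and resolvent bounds were used in \cite[Section 3]{LNR} to get uniform convergence in a harmonic trap. Deducing uniqueness of the maximum from local $C^2$ convergence is also standard, see \cite{NT,GZZ}. Beyond the facts on $Q$ recalled above, we use only Sobolev embeddings and the textbook interior estimates for the Laplacian.

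Section 2 contains the energy estimates and the $H^1$ convergence. Section 3 treats the maximum points and finishes the proof of Theorem \ref{main}. An elementary inequality is proved in the appendix.

\section{Optimal Estimates}

From now on the hypotheses of Theorem \ref{main} are in force, $k$ is large, and $c,C>0$ are constants independent of $k$. Balls $B_r$ are centred at the origin unless a centre is shown. Write $e_k=\hat e(b_{1k},b_{2k},\beta)$ and $\delta_{ik}=a^*-\beta-b_{ik}\ge0$, so that $\delta_{1k}+\delta_{2k}=2\eps_k^{p_0+2}$. Completing the square gives
\begin{equation}\label{split}
E_{b_{1k},b_{2k},\beta}(u_1,u_2)=\sum_{i=1}^2\Big[D(u_i)+\frac{\delta_{ik}}2\|u_i\|_4^4+\inte V_iu_i^2dx\Big]+\frac\beta2\|u_1^2-u_2^2\|_2^2 .
\end{equation}
By (\ref{GN}), every term on the right is non-negative when $\|u_1\|_2=\|u_2\|_2=1$. Define
\[
\Phi(t):=\inte\big(Q_t^4+\gamma|x|^{p_0}Q_t^2\big)dx=\frac1{a^*}\Big(2t^2+\frac{\gamma}{t^{p_0}}\inte|x|^{p_0}Q^2dx\Big),\quad t>0.
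\]
Differentiation shows that the number $\lambda$ in (\ref{lam}) is the unique minimum point of $\Phi$. The goal of this section is the following proposition.

\begin{prop}\label{prop}
There are a subsequence and a point $\bar x_0\in\mathcal Z$ such that $\eps_k^{-p_0}e_k\to\Phi(\lambda)$ and, for $i=1,2$,
\begin{equation}\label{w}
w_{ik}:=\eps_ku_{ik}(\bar x_0+\eps_k\,\cdot\,)\to Q_\lambda\ \text{ in }H^1(\R^2),\qquad
\nu_{ik}:=-\eps_k^2\mu_{ik}\to\lambda^2,
\end{equation}
where $\mu_{1k},\mu_{2k}$ are the Lagrange multipliers of $(u_{1k},u_{2k})$.
\end{prop}

We first bound the energy from above.

\begin{lem}\label{upper}
$\limsup_{k\to\infty}\eps_k^{-p_0}e_k\le\Phi(\lambda)$.
\end{lem}

\noindent\textbf{Proof.} Fix $z\in\mathcal Z$ and take $u_1=u_2=\eps_k^{-1}Q_\lambda((\cdot-z)/\eps_k)$ in (\ref{split}). By (\ref{Qt}),
\[
\eps_k^{-p_0}e_k\le\inte\big(Q_\lambda^4+\eps_k^{-p_0}V(z+\eps_kx)Q_\lambda^2\big)dx .
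\]
Since $\gamma_z=\gamma<\infty$ and $V$ grows polynomially, there is $N>0$ with $V(z+y)\le C|y|^{p_0}(1+|y|)^N$ on $\R^2$. As $Q$ decays exponentially, the trial pair is admissible and the integral tends to $\Phi(\lambda)$ by dominated convergence.\qed

\medskip
Next we use the minimum of the two components to find the scale and a well.

\begin{lem}\label{loc}
Let $m_k=\min\{u_{1k},u_{2k}\}$. Then
\begin{enumerate}
\item[\rm(i)] $\|\nabla u_{ik}\|_2\le C/\eps_k$ for $i=1,2$.
\item[\rm(ii)] There are $R>0$, $\bar x_0\in\Lambda$ and a subsequence with $\int_{B_{R\eps_k}(\bar x_0)}m_k^2dx\ge c$.
\end{enumerate}
\end{lem}

\noindent\textbf{Proof.} By (\ref{split}) and Lemma \ref{upper},
\begin{equation}\label{small}
D(u_{ik})+\inte V_iu_{ik}^2dx+\|u_{1k}^2-u_{2k}^2\|_2^2\le C\eps_k^{p_0},\quad i=1,2,
\end{equation}
and, because $u_{ik}\ge m_k\ge0$,
\begin{equation}\label{key}
\inte\big(\eps_k^{p_0+2}m_k^4+Vm_k^2\big)dx\le e_k\le C\eps_k^{p_0}.
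\end{equation}
We also have the pointwise bound
\begin{equation}\label{pt}
u_{ik}^2\le m_k^2+|u_{1k}^2-u_{2k}^2|.
\end{equation}

\textbf{(i).} Taking $L^2$ norms in (\ref{pt}) and using (\ref{small}) and (\ref{key}), we get $\|u_{ik}\|_4^2\le C/\eps_k$. Hence $\|\nabla u_{ik}\|_2^2=D(u_{ik})+\frac{a^*}2\|u_{ik}\|_4^4\le C/\eps_k^2$.

\textbf{(ii).} Fix a closed ball $B$ outside which $V_1\ge1$. By (\ref{pt}) and (\ref{small}),
\[
\int_Bm_k^2dx\ge1-\inte V_1u_{1k}^2dx-|B|^{1/2}\|u_{1k}^2-u_{2k}^2\|_2\to1 .
\]
Let $d(x)={\rm dist}(x,\Lambda)$. The function $V$ is continuous and positive off $\Lambda$, and every $\gamma_z$ is positive, so $V\ge c\,d^{p_0}$ on $B$. Thus (\ref{key}) gives
\[
\int_{B\cap\{d\ge R\eps_k\}}m_k^2dx\le CR^{-p_0}\le\frac14
\]
for a fixed large $R$. The finitely many balls $B_{R\eps_k}(z)$, $z\in\Lambda$, therefore carry $m_k^2$-mass at least $\frac12$. Along a subsequence, the ball around one fixed $\bar x_0\in\Lambda$ carries at least $1/(2\,\#\Lambda)$.\qed

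\medskip
\noindent\textbf{Proof of Proposition \ref{prop}.} Define $w_{ik}$ and $\nu_{ik}$ as in (\ref{w}), with the point $\bar x_0\in\Lambda$ of Lemma \ref{loc}. Then $\|w_{ik}\|_2=1$, and $w_{ik}$ is bounded in $H^1(\R^2)$ by Lemma \ref{loc}(i). Moreover, by (\ref{small}),
\begin{equation}\label{small2}
D(w_{ik})=\eps_k^2D(u_{ik})\to0,\qquad\|w_{1k}^2-w_{2k}^2\|_2=\eps_k\|u_{1k}^2-u_{2k}^2\|_2\to0 .
\end{equation}
Pass to a subsequence along which $\|\nabla w_{ik}\|_2\to t_i$ and $w_{ik}$ converges weakly in $H^1$, strongly in $L^q_{\rm loc}$ for all $q<\infty$, and almost everywhere. By (\ref{small2}) both components have the same limit $w\ge0$. Lemma \ref{loc}(ii) gives $\int_{B_R}w^2dx\ge c$. Hence $w\ne0$ and $t_i\ge\|\nabla w\|_2>0$.

We now show that the convergence is strong. With $j=3-i$, the system (\ref{sys}) becomes
\begin{equation}\label{EL}
-\Delta w_{ik}+\eps_k^2V_i(\bar x_0+\eps_kx)w_{ik}+\nu_{ik}w_{ik}=g_{ik}w_{ik},\qquad g_{ik}:=b_{ik}w_{ik}^2+\beta w_{jk}^2 .
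\end{equation}
Here $g_{ik}-a^*w_{ik}^2=\beta(w_{jk}^2-w_{ik}^2)-\delta_{ik}w_{ik}^2\to0$ in $L^2(\R^2)$. Testing (\ref{EL}) with $w_{ik}$ and using (\ref{small}) and (\ref{small2}), we find
\[
\nu_{ik}=a^*\|w_{ik}\|_4^4-\|\nabla w_{ik}\|_2^2+o(1)=\|\nabla w_{ik}\|_2^2-2D(w_{ik})+o(1)\to t_i^2 .
\]
The potential in (\ref{EL}) tends to zero locally uniformly. Passing to the limit in distributions, we see that $w$ solves (\ref{limeq}) with $t=t_i$, so $w$ is a translate of $Q_{t_i}$. By (\ref{Qt}),
\[
\|w\|_2=1=\|w_{ik}\|_2,\qquad\|\nabla w\|_2=t_i=\lim_{k\to\infty}\|\nabla w_{ik}\|_2 .
\]
Consequently $t_1=t_2=:t$, and $w_{ik}\to w=Q_t(\cdot-y)$ strongly in $H^1(\R^2)$ for some $y\in\R^2$.

It remains to identify $\bar x_0$, $y$ and $t$. With $\tilde m_k=\min\{w_{1k},w_{2k}\}$, the first inequality in (\ref{key}) reads
\[
\eps_k^{-p_0}e_k\ge\inte\big(\tilde m_k^4+\eps_k^{-p_0}V(\bar x_0+\eps_kx)\,\tilde m_k^2\big)dx .
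\]
Almost everywhere, $\tilde m_k\to w>0$ and $\eps_k^{-p_0}V(\bar x_0+\eps_kx)\to\gamma_{\bar x_0}|x|^{p_0}$, where $\gamma_{\bar x_0}\in[\gamma,\infty]$. Lemma \ref{upper}, Fatou's lemma and Lemma \ref{mom} in the appendix now give
\begin{align*}
\Phi(\lambda)&\ge\limsup_{k\to\infty}\eps_k^{-p_0}e_k\ge\liminf_{k\to\infty}\eps_k^{-p_0}e_k\\
&\ge\inte\big(Q_t^4+\gamma_{\bar x_0}|x+y|^{p_0}Q_t^2\big)dx\ge\Phi(t)\ge\Phi(\lambda).
\end{align*}
So equality holds throughout. The last equality forces $t=\lambda$. The one before it forces $\gamma_{\bar x_0}=\gamma$, that is, $\bar x_0\in\mathcal Z$, and also $y=0$ by Lemma \ref{mom}.\qed

\section{Proof of Theorem \ref{main}}

We work along the subsequence of Proposition \ref{prop}. The following interior estimates will be used, see \cite[Theorems 8.8, 9.19 and 4.6]{GT}. Let $0<\theta<1$ and let $\{v_k\}$ be bounded in $H^1(\R^2)$. If $\{\Delta v_k\}$ is bounded in $L^2_{\rm loc}$, then $\{v_k\}$ is bounded in $H^2_{\rm loc}$, and hence in $C^\theta_{\rm loc}$. If $\{\Delta v_k\}$ is bounded in $C^\theta_{\rm loc}$, then $\{v_k\}$ is bounded in $C^{2,\theta}_{\rm loc}$.

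\medskip
\noindent\textbf{Proof of Theorem \ref{main}.} There are three steps, each valid for $i=1,2$.

\medskip
\noindent{\em Step 1: A uniform upper bound.} Since $V_iw_{ik}\ge0$, equation (\ref{EL}) gives
\[
(1-\Delta)w_{ik}\le f_{ik}:=(1-\nu_{ik}+g_{ik})w_{ik}
\]
in distributions. By (\ref{w}) and the embedding $H^1(\R^2)\subset L^6(\R^2)$,
\[
f_{ik}\to(1-\lambda^2+a^*Q_\lambda^2)Q_\lambda=(1-\Delta)Q_\lambda\quad\text{in }L^2(\R^2).
\]
Therefore $v_{ik}:=(1-\Delta)^{-1}f_{ik}\to Q_\lambda$ in $H^2(\R^2)$, and hence uniformly. The inequality $(1-\Delta)(w_{ik}-v_{ik})\le0$ extends by density to non-negative test functions in $H^1(\R^2)$. Testing it with $(w_{ik}-v_{ik})^+$ yields $w_{ik}\le v_{ik}$. Thus
\begin{equation}\label{sup}
w_{ik}\le Q_\lambda+o(1)\quad\text{uniformly on }\R^2 .
\end{equation}

\noindent{\em Step 2: Concavity near the origin.} By (\ref{EL}), $\Delta w_{1k}$ and $\Delta w_{2k}$ are bounded in $L^2_{\rm loc}$. So both components are bounded in $C^\theta_{\rm loc}$, where $\theta$ is the smallest of $\alpha$ and all the $p_{ij}$. By (\ref{V}), the potentials in (\ref{EL}) are also bounded in $C^\theta_{\rm loc}$, and hence so is $\Delta w_{ik}$. It follows that $w_{ik}$ is bounded in $C^{2,\theta}_{\rm loc}$, and so $w_{ik}\to Q_\lambda$ in $C^2_{\rm loc}(\R^2)$.

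Because $Q$ is radial, its Hessian at the origin is $\frac12\Delta Q(0)I=\frac12Q(0)(1-Q(0)^2)I$. This is negative definite, since $2a^*=\|Q\|_4^4\le Q(0)^2a^*$. Hence there is $r>0$ such that $w_{ik}$ is strictly concave on $B_r$ for all large $k$.

\medskip
\noindent{\em Step 3: The maximum points.} Let $0<\rho\le r$. We have $w_{ik}(0)\to Q_\lambda(0)>\sup_{|x|\ge\rho}Q_\lambda$, so (\ref{sup}) implies
\[
\sup_{|x|\ge\rho}w_{ik}(x)<w_{ik}(0)\quad\text{for large }k .
\]
Thus $w_{ik}$ attains its supremum, and does so only in $B_\rho$. By strict concavity it has exactly one global maximum point $y_{ik}$. Since $\rho$ is arbitrary, $y_{ik}\to0$.

After finitely many $k$ are discarded, $x_{ik}=\bar x_0+\eps_ky_{ik}$ is therefore the unique global maximum point of $u_{ik}$, and (\ref{rate}) holds. Finally, $\eps_ku_{ik}(\eps_kx+x_{ik})=w_{ik}(x+y_{ik})$, and
\[
\|w_{ik}(\cdot+y_{ik})-Q_\lambda\|_{H^1}\le\|w_{ik}-Q_\lambda\|_{H^1}+\|Q_\lambda(\cdot+y_{ik})-Q_\lambda\|_{H^1}\to0 .
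\]
This is (\ref{prof}).\qed

\appendix
\section{Appendix: A Moment Inequality}

The following well-known inequality is also used in \cite{GS,GZZ}. We include the usual proof by reflection.

\begin{lem}\label{mom}
If $p,t>0$ and $y\in\R^2\setminus\{0\}$, then $\inte|x+y|^pQ_t^2dx>\inte|x|^pQ_t^2dx$.
\end{lem}

\noindent\textbf{Proof.} The substitution $x\mapsto-x-y$ exchanges $|x|$ and $|x+y|$. Since $Q_t$ is radial,
\[
2\inte\big(|x+y|^p-|x|^p\big)Q_t^2(x)\,dx=\inte\big(|x+y|^p-|x|^p\big)\big(Q_t^2(x)-Q_t^2(x+y)\big)dx .
\]
As $Q_t$ is strictly decreasing in $|x|$, the last integrand is positive off the line $|x+y|=|x|$.\qed

\end{document}
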